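# The Fastest Interference Test of Bose-broken Symmetry in Atomic Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisions at rate $\chi$ distinguish two condensates of fixed total atom number from a pair of coherent states after a revival time $\pi/\chi$. We find the best version of this test when $m$ atoms are detected. The decision can be made in a time of order $1/(\chi\sqrt m)$, and the tolerable loss rate grows by the same factor $\sqrt m$. We prove that no measurement on the detected atoms is faster. We also obtain the exact limiting error probability for a given waiting time, both for position measurements and for arbitrary measurements.

PACS numbers: 03.75.Fi, 05.30.-d

Two condensates with definite atom numbers produce interference fringes as if Bose-broken symmetry had given each of them a phase [1,2]. Wong, Collett, Tan, Walls and Wright [3,4] pointed out that collisions separate the two descriptions. The visibility revives after a time $\pi/\chi$ if the total number is fixed, and after $2\pi/\chi$ for coherent states. The drawback is the wait. Sinatra and Castin [5] showed that the revival is multiplied by the probability that no atom has been lost, which limits it in practice to a few hundred atoms. At fractions of the revival time the state is a superposition of phase states [6,7]. Piazza, Pezzé and Smerzi [8] found that these appear as peaks in the distribution of the fringe phase, at positions which depend on the parity of the total number. The effects of loss and parity on such superpositions have been studied further in Refs. [9–11]. To our knowledge it has not been determined how early the two descriptions can be told apart, or how well.

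Here we answer both questions. The central result is that the shortest possible test takes a time of order $1/(\chi\sqrt m)$, where $m$ is the number of atoms detected. If a fixed fraction of the $N$ atoms is detected, this is the time scale of the first collapse, and is shorter than the revival time by a factor of order $\sqrt N$. We compute the best achievable discrimination exactly for large samples, and show that entangled initial states cannot improve the scaling. Finally we give a procedure which needs no initial phase reference.

We use the two-mode model of Ref. [3]. With $\hat N=\hat a^\dagger\hat a+\hat b^\dagger\hat b$ and $K=(\hat b^\dagger\hat b-\hat a^\dagger\hat a)/2$, the Hamiltonian is

$$
H=\tfrac12\hbar\chi\left[(\hat a^\dagger\hat a)^2+(\hat b^\dagger\hat b)^2\right]=\hbar\chi\left(K^2+\hat N^2/4\right). \tag{1}
$$

We also allow one-body loss, with jump operators $\sqrt\Gamma\,\hat a$ and $\sqrt\Gamma\,\hat b$. Initially every atom is in the state $(|a\rangle+|b\rangle)/\sqrt2$, and the total number has some distribution $p$. The fixed-number state of Ref. [3] has $p$ concentrated at $N$, while the product of coherent states has a Poisson distribution. Coherences between different totals can be dropped, since collisions, loss and atom detection are all invariant under a common phase rotation [12,13].

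At time $t$ we release and detect $m$ atoms chosen at random, recording a failure if fewer remain. The other atoms are not observed; counting them all would settle the question directly. We write

$$
n=N-m,\qquad \theta=\chi t,\qquad \lambda=N\Gamma t,\qquad s(t)=\frac{\pi^2}{m\chi^2t^2}.
$$

An atom detected at $\mathbf x_i$ gives the angle $\phi_i=(\mathbf k_2-\mathbf k_1)\cdot\mathbf x_i$ modulo $2\pi$, where $\mathbf k_1$ and $\mathbf k_2$ are the wave vectors of the two released clouds. The modes then have wave functions $1$ and $e^{i\phi}$ with respect to the measure $d\phi/2\pi$.

For two distributions $p$ and $p'$, let $D=\frac12\|\rho_p-\rho_{p'}\|_1$ be the trace distance between the states of the detected atoms. Let $D_x\le D$ be the total variation distance between the laws of the full record $(\phi_1,\dots,\phi_m)$. For equally likely hypotheses the least error probability in one run is $(1-D)/2$ for arbitrary measurements [14], and $(1-D_x)/2$ for position measurements. We write $\Delta(t)$ and $\Delta_x(t)$ for these distances when exactly $N$ atoms are compared with exactly $N+1$ atoms, without loss.

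Our results are as follows. First, only the mean parities $\Pi=\langle(-1)^{\hat N}\rangle_p$ and $\Pi'=\langle(-1)^{\hat N}\rangle_{p'}$ matter. With $\epsilon=(1+\langle|\hat N-N|\rangle_p+\langle|\hat N-N|\rangle_{p'})/n$,

$$
D=\tfrac12|\Pi-\Pi'|\,e^{-\lambda}\,\Delta(t)+O\!\left(\sqrt\epsilon+\lambda/n\right), \tag{2}
$$

and the same relation connects $D_x$ with $\Delta_x$. The implied constant is absolute. For a fixed number against coherent states $|\Pi-\Pi'|=1+O(e^{-2N})$, and $\epsilon\to0$ whenever $n\gg\sqrt N$.

Second, as $m$ and $n$ tend to infinity in any manner, and uniformly in time,

$$
\Delta_x(t)=\int_0^{2\pi}\frac{d\alpha}{2\pi}\left|\sum_{r\in\mathbb Z}\ \sum_{\ell\ {\rm odd}}e^{-r^2/2m}\,e^{-N(r\theta-\ell\pi)^2/2}\,e^{ir\alpha}\right|+o(1). \tag{3}
$$

The mean intensity used in Ref. [3] gives access only to the terms $r=\pm1$.

Third, in the same limit and uniformly in the available time $T$,

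$$
\sup_{t\le T}\Delta_x(t)=F\big(s(T)\big)+o(1),\qquad \sup_{t\le T}\Delta(t)=Q\big(s(T)\big)+o(1). \tag{4}
$$

Here, with $h_v$ denoting the centered Gaussian density of variance $v$,

$$
F(s)=\frac4\pi\sum_{k=0}^\infty\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2s/2}, \tag{5}
$$

$$
Q(s)=\int_0^2\!\sqrt{G(x)G(x+1)}\,dx,\qquad G(x)=\sum_{k\in\mathbb Z}h_{1/(4s)}(x+2k). \tag{6}
$$

Both functions decrease from $1$ at $s=0$ to $0$ at $s=\infty$. Both optima are asymptotically attained at the fractional revival $t_q=\pi/(q\chi)$ with $q=\lceil\pi/\chi T\rceil$.

We begin the derivation with the state of the detected atoms. Label each atom by $\sigma_i=\pm1$, so that $K=\frac12\sum\sigma_i$, and let $K_m$ be the part of this sum belonging to the detected atoms. Let $f_j$ be their normalized symmetric state with $j$ atoms in mode $b$. Their initial state is

$$
\psi=\sum_{j=0}^m\sqrt{w_j}\,f_j,\qquad w_j=2^{-m}\binom mj .
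$$

The loss process removes each atom at an independent exponential time $\tau_i$. The Hamiltonian is diagonal in the labels, and couples an undetected atom to the detected ones through $\hbar\chi\sigma_iK_m$. Tracing out the undetected atoms therefore gives

$$
\rho=\mathbb E\left[R_Y\,e^{-i\theta K_m^2}|\psi\rangle\langle\psi|e^{i\theta K_m^2}R_Y^\dagger\right],\qquad Y=\chi\!\!\sum_{i\ {\rm undetected}}\!\!\sigma_i\min(\tau_i,t), \tag{7}
$$

where $R_y=e^{-iyK_m}$ and the $\sigma_i$ are independent fair signs. Without loss $Y=\theta S_n$, where $S_n$ is a simple random walk of $n$ steps. Changing the law of $Y$ changes $\rho$ by at most the total variation distance $d_{TV}$ between the two laws.

To prove Eq. (2), note that the law of $S_n$ is unimodal on a lattice of spacing two, with maximum at most $n^{-1/2}$. If $V$ is independent and uniform on $[-1,1]$, then $S_n+V$ has a unimodal density bounded by $1/(2\sqrt n)$. Hence

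$$
d_{TV}(S_n,S_n+x)\le\frac{|x|}{2\sqrt n}\ \ (x\text{ even}),\qquad d_{TV}(S_n+V,S_n+V+x)\le\frac{|x|}{2\sqrt n}\ \ (x\text{ real}). \tag{8}
$$

Take two atom numbers $N_1\le N_2$ within $\delta$ of $N$, where $1\le\delta\le n/4$. Use the same signs and lifetimes for the first $N_1$ atoms. If at least $m$ of these survive, then $Y_2=Y_1+\theta Z$. Here $Z$ is an independent sum of at most $2\delta$ symmetric terms bounded by one, so that $\mathbb E|Z|\le\sqrt{2\delta}$.

With probability $e^{-N_1\Gamma t}=e^{-\lambda}+O(\delta/n)$ none of the first $N_1$ atoms is lost. The probability that this happens and one of the extra atoms is lost is at most $2\delta\Gamma t\,e^{-N_1\Gamma t}=O(\delta/n)$. Apart from that event, we have the two loss-free states. By the first inequality in Eq. (8), each is within $O(\sqrt{\delta/n})$ of the loss-free state for $N$ or $N+1$ atoms, whichever has the same parity. Call these two states $\rho_{\rm even}$ and $\rho_{\rm odd}$.

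Suppose instead that some of the first $N_1$ atoms are lost, and condition on which ones. By Markov's inequality, more than $n/4$ are lost with probability $O(\lambda/n)$. Otherwise $Y_1/\theta$ contains a walk of at least $n/2$ steps. It also contains an independent term $\sigma_i\tau_i/t$ from a lost atom, whose law is within $\Gamma t\le\lambda/n$ of the law of $V$. The second inequality in Eq. (8) then shows that the two states differ by $O(\sqrt{\delta/n}+\lambda/n)$. Altogether, in trace norm,

$$
\rho_{N_2}-\rho_{N_1}=e^{-\lambda}\,\frac{(-1)^{N_2}-(-1)^{N_1}}2\,(\rho_{\rm even}-\rho_{\rm odd})+O\!\left(\sqrt{\delta/n}+\lambda/n\right).
$$

This estimate is trivial for $\delta>n/4$, and is unchanged if $N_1$ and $N_2$ are exchanged. Averaging over $p$ and $p'$ and using the concavity of the square root gives Eq. (2), for both distances. We now set $\Gamma=0$ until further notice.

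The fast test rests on an operator form of the parity-dependent shift found in Refs. [7,8]. If an operator $O$ raises $K$ by $r$, then $O(t)=O\,e^{i\theta(2rK+r^2)}$. Since $2K$ has the parity of $N$, setting $\theta=\pi/q$ gives

$$
O(t_q)=(-1)^{\ell(N+q)}\,O\qquad\text{when } r=\ell q. \tag{9}
$$

Call an estimate $\alpha(\phi_1,\dots,\phi_m)$ of the fringe phase covariant if it increases by $\beta$ when all the $\phi_i$ do. Such a shift multiplies $f_j$ by $e^{ij\beta}$, so $e^{ir\alpha}$ connects $f_j$ only to $f_{j+r}$. Equation (9) therefore applies to every Fourier coefficient of the law of $q\alpha$ modulo $2\pi$. For any $N$-atom state and any covariant estimate, *the law of $q\alpha$ at time $t_q$ is its initial law rotated by $\pi(N+q)$.*

The simplest choice is the phase of the Fourier amplitude of the image, $\tilde\alpha=\arg\sum_ie^{i\phi_i}$. In the state $\psi$ the $\phi_i$ are independent, with density $1+\cos\phi$. For $0<\delta\le\pi/2$, the event $\delta<\tilde\alpha\le\pi$ implies $\sum_i\sin(\phi_i-\delta)>0$. With $x=\sin\delta$, the power series of the modified Bessel functions give

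$$
\left\langle e^{x\sin(\phi-\delta)}\right\rangle=I_0(x)-xI_1(x)=\sum_{k\ge0}\frac{1-2k}{(k!)^2}\left(\frac x2\right)^{2k}\le1-\frac{x^2}4 .
$$

Markov's inequality and reflection symmetry yield

$$
{\rm Prob}_\psi(|\tilde\alpha|>\delta)\le2\exp\left(-\tfrac14m\sin^2\delta\right). \tag{10}
$$

Thus the sign of $\cos q\tilde\alpha$ at time $t_q$ equals $(-1)^{N+q}$, except with probability at most $2\exp[-\frac14m\sin^2(\pi/2q)]$. For example, with $m=10^4$ and $q=30$ the parity is read in one thirtieth of the revival time, with error probability below $0.003$.

To find the optimum we must account for everything contained in the record. Position measurements are known to saturate the quantum Fisher information for a small phase shift [15]. The states (7) can be spread around the whole circle, so we need a global statement. We shall show that the maximum likelihood phase is asymptotically a sufficient statistic, and that it has the canonical phase distribution.

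Define

$$
\psi_\alpha=\sum_j\sqrt{w_j}\,e^{-ij\alpha}f_j,\qquad L(\alpha)=|\psi_\alpha|^2=\prod_{i=1}^m\left[1+\cos(\phi_i-\alpha)\right].
$$

Let $\hat\alpha$ maximize $L$. We break ties by taking the first maximum met on going around the circle from $\phi_1$, which makes $\hat\alpha$ covariant. Put

$$
\mathcal S=\int L(\hat\alpha)\prod_i\frac{d\phi_i}{2\pi},\qquad u=\frac{\psi_{\hat\alpha}}{\sqrt{\mathcal S}},\qquad g_j=u\,e^{ij\hat\alpha}.
$$

The function $u$ is normalized and invariant under common shifts. Hence $g_j$ is normalized and transforms like $f_j$, and the differences $f_j-g_j$ are mutually orthogonal. Since $\sum_j\sqrt{w_j}\langle g_j|f_j\rangle=\langle u|\psi_{\hat\alpha}\rangle=\sqrt{\mathcal S}$,

$$
\sum_j\sqrt{w_j}\,\|f_j-g_j\|^2=2\Big(\sum_j\sqrt{w_j}-\sqrt{\mathcal S}\Big). \tag{11}
$$

Stirling's formula gives $\sum_j\sqrt{w_j}\sim(2\pi m)^{1/4}$. We claim that

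$$
\mathcal S\ge(1-o(1))\sqrt{2\pi m}. \tag{12}
$$

The quantity $\mathcal S$ is the Shtarkov integral of coding theory, and Eq. (12) agrees with its asymptotics for regular models [16]. Our likelihood has zeros, so we give a direct proof.

Let $\delta=m^{-2/5}$, and let $A$ be the arc of half-width $\delta$ centered on $\tilde\alpha$. The ratio $\kappa=\max_AL/\int_AL\,d\alpha$ is invariant under common shifts, and $L(\hat\alpha)\ge\kappa\int_AL\,d\alpha$. Exchanging the order of integration gives

$$
\mathcal S\ge2\pi\left\langle\kappa\,\mathbf 1_{|\tilde\alpha|\le\delta}\right\rangle_\psi .
$$

By Eq. (10), $|\tilde\alpha|\le\delta$ with probability tending to one. The probability that some $\phi_i$ lies within $2\delta$ of $\pi$ is $O(m\delta^3)=o(1)$. Outside these two exceptional events, $L>0$ on $[-2\delta,2\delta]\supset A$. On this interval, for any fixed $\eta>0$ and large $m$,

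$$
-\frac{d^2\ln L}{d\alpha^2}=\sum_i\frac1{1+\cos(\phi_i-\alpha)}\ge\sum_i\frac1{1+\cos\phi_i+\eta}.
$$

The mean of each term on the right tends to one as $\eta\to0$. By the law of large numbers, for any $c<1$ the curvature exceeds $cm$ with probability tending to one. On $A$, the function $L$ then lies below a Gaussian of height $\max_AL$ and variance $1/(cm)$. Thus $\kappa\ge\sqrt{cm/2\pi}$, which proves Eq. (12).

Because $\sqrt{w_j}\le m^{-1/4}$, Eqs. (11) and (12) imply $\sum_jw_j\|f_j-g_j\|^2\to0$. Every pure state in the mixture (7) has the form $\sum_jc_jf_j$ with $|c_j|^2=w_j$. By orthogonality it is within $o(1)$ in norm of

$$
u\sum_jc_je^{ij\hat\alpha},
$$

uniformly in the phases of the $c_j$. Under the weight $|u|^2$ the angle $\hat\alpha$ is uniform. So, up to $o(1)$, the distance between two laws of the record equals the distance between the corresponding laws of $\hat\alpha$. These are the averages over $Y$ of $|\sum_jc_je^{ij\alpha}|^2\,d\alpha/2\pi$.

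We can now derive Eq. (3). Put $k=j-m/2$ and replace $\sqrt{w_j}$ by $(2/\pi m)^{1/4}e^{-k^2/m}$, extending the sum to all $k\in\mathbb Z+m/2$. By the local limit theorem the error in norm is $o(1)$. In the squared modulus use the variables $r=k-k'$ and $J=k+k'$, which obey $J\equiv r+m$ modulo 2. At fixed $Y$ the density of $\hat\alpha$ becomes

$$
\sum_{r,J\in\mathbb Z}\left[1+(-1)^{J+m+r}\right]h_m(J)\,e^{-r^2/2m}\,e^{ir(\alpha-Y-\theta J)} .
$$

The sum over $r$ produces the wrapped Gaussian

$$
\gamma(\alpha)=\sum_re^{-r^2/2m}e^{ir\alpha}=2\pi\sum_kh_{1/m}(\alpha+2\pi k),
$$

which is positive and has mean one.

Next average over $Y=\theta S_n$, taking $J+S_n$ as the new variable $J$. The sign $(-1)^{J+m}$ becomes $(-1)^{J+N}$, and the weight becomes $\mathbb E\,h_m(J-S_n)$. This weight approaches $h_N(J)$ in $\ell^1$. To see this, apply the local limit theorem to $S_n$ and use

$$
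h_n(y)h_m(J-y)=h_N(J)\,h_{mn/N}(y-nJ/N),
$$

noting that $mn/N\to\infty$. Up to an $L^1$ error which is $o(1)$ uniformly in $\theta$, the density of $\hat\alpha$ is therefore

$$
P_N(\alpha)=\sum_Jh_N(J)\left[\gamma(\alpha-\theta J)+(-1)^{N+J}\gamma(\alpha+\pi-\theta J)\right]. \tag{13}
$$

Also $h_{N+1}-h_N\to0$ in $\ell^1$, so adding one atom only reverses the second term. Hence

$$
\Delta_x(t)=\int_0^{2\pi}\frac{d\alpha}{2\pi}\Big|\sum_J(-1)^Jh_N(J)\,\gamma(\alpha-\theta J)\Big|+o(1). \tag{14}
$$

Poisson summation over $J$ turns this into Eq. (3).

We turn to Eq. (4), starting with position measurements. Suppose that $s=s(t)$ tends to a finite positive limit. Unwrap $\gamma$ in Eq. (14), use the triangle inequality and put $\alpha=\theta x$. With $v=s/\pi^2$ this gives

$$
\Delta_x(t)\le\int_{-\infty}^\infty dx\,\Big|\sum_J(-1)^Jh_N(J)\,h_v(x-J)\Big|+o(1).
$$

Replacing $h_N(J)$ by $h_N(x)$ costs $O(N^{-1/2})$. The remaining sum is

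$$
\sum_J(-1)^Jh_v(x-J)=2\sum_{\ell=1,3,\dots}e^{-\ell^2s/2}\cos\pi\ell x .
$$

On $[-\frac12,\frac12]$ this is the heat kernel with absorbing ends, and so is nonnegative. Its integral over that interval is $F(s)$. This identifies $F$ as a Brownian survival probability, which decreases from one to zero. The modulus of the sum has period one, so its average against the broad Gaussian $h_N$ tends to $F(s)$. Thus $\Delta_x(t)\le F(s)+o(1)$.

Conversely, Eq. (13) at $\theta=0$ shows that $\hat\alpha$ initially has density $\gamma$, up to $o(1)$. Equation (9) and the Fourier series of a square wave give

$$
\langle{\rm sgn}\cos q\hat\alpha\rangle_{t_q}=(-1)^{N+q}F(q^2/m)+o(1).
$$

The observable is bounded by one, so $\Delta_x(t_q)\ge F(q^2/m)-o(1)$, uniformly in $q$.

For arbitrary measurements, fix an integer $M$ and let $y$ be uniform on $\{0,\dots,M-1\}$. By Eq. (8) we may replace $S_n$ by $S_n+2y$, and $S_{n+1}$ by $S_n+2y+1$, at a cost $O(M/\sqrt n)$. Convexity and unitary invariance of the trace norm then remove both $S_n$ and the factor $e^{-i\theta K_m^2}$ from Eq. (7). It remains to compare $\omega$ with $R_\theta\omega R_\theta^\dagger$, where

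$$
\omega=\frac1M\sum_yR_{2\theta y}|\psi\rangle\langle\psi|R_{2\theta y}^\dagger=\int_0^1dx\,|\zeta_x\rangle\langle\zeta_x|,\qquad \zeta_x=\frac1{\sqrt M}\sum_ye^{2\pi ixy}R_{2\theta y}\psi .
$$

For two vectors of equal norm the trace distance is $(\|\zeta\|^4-|\langle\zeta|\zeta'\rangle|^2)^{1/2}$. Write $X=\theta K_m/\pi$, and let $\Phi_M(x)=M^{-1}|\sum_ye^{2\pi ixy}|^2$ be the Fejér kernel. Then

$$
\Delta(t)\le\int_0^1dx\left[\langle\Phi_M(x-X)\rangle_\psi^2-\left|\langle\Phi_M(x-X)e^{-i\pi X}\rangle_\psi\right|^2\right]^{1/2}+O(M/\sqrt n). \tag{15}
$$

Let $m,n\to\infty$ at fixed $M$, with $s$ tending to a finite positive limit. The central limit theorem makes $X$ Gaussian with variance $1/(4s)$. Now let $M\to\infty$. By Fejér's theorem the first average in Eq. (15) tends uniformly to $G(x)+G(x+1)$, and the modulus of the second to $|G(x)-G(x+1)|$. Hence $\Delta(t)\le Q(s)+o(1)$.

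To attain this bound, let $\mu_r$ be the sum of the $w_j$ with $j\equiv r$ modulo $2q$. Let $e_r=\mu_r^{-1/2}\sum_{j\equiv r}\sqrt{w_j}f_j$. The observable

$$
O=\sum_{r\bmod2q}|e_r\rangle\langle e_{r+q}|
$$

has norm one and changes $K$ only by odd multiples of $q$. By Eq. (9),

$$
\Delta(t_q)\ge\langle\psi|O|\psi\rangle=\sum_{r\bmod 2q}\sqrt{\mu_r\mu_{r+q}} .
$$

The local limit theorem shows that this tends to $Q(s)$ when $q^2/m\to s\in(0,\infty)$.

Decreasing $s$ convolves $G$ with a Gaussian, which by the Cauchy–Schwarz inequality can only increase $Q$. As $s\to0$ we have $G\to\frac12$ and $Q\to1$. Taking the square root in Eq. (6) term by term gives $Q(s)\le\sum_{\ell\ \rm odd}e^{-\ell^2s/2}$, which vanishes as $s\to\infty$.

Very early times are covered by an explicit bound, in which $C$ is an absolute constant:

$$
\Delta_x(t)\le\Delta(t)\le\frac Cn+3e^{-s(t)/16}. \tag{16}
$$

By Eq. (7), the difference of the two states is unitarily equivalent to $|\psi\rangle\langle\psi|$ with its $(j,j')$ element multiplied by $g((j-j')\theta)$, where $g(x)=\cos^nx\,(1-\cos x)$. This operation is a difference of two channels, so it at most doubles the trace norm. Hoeffding's inequality bounds the weight of $|K_m|>\pi/4\theta$ by $2e^{-s/8}$. Removing that part of $\psi$ therefore changes $\Delta$ by at most $2\sqrt2\,e^{-s/16}$.

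On the remaining part only $|x|\le\pi/2$ occurs, and we may set $g=0$ elsewhere. Fourier inversion expresses the operation as a superposition of rotations. Its total weight is at most a constant times $(\|g\|_2\|g'\|_2)^{1/2}$, by the Cauchy–Schwarz inequality and Plancherel's theorem. Since $\cos x\le e^{-x^2/2}$ on this interval, $\|g\|_2=O(n^{-5/4})$ and $\|g'\|_2=O(n^{-3/4})$. This proves Eq. (16).

Equation (4) now follows by passing to subsequences on which $s$ converges in $[0,\infty]$. The upper bounds are trivial if $s\to0$ and follow from Eq. (16) if $s\to\infty$, so they hold uniformly in $t$. Monotonicity of $F$ and $Q$ gives the bounds on the suprema. For the lower bounds, $q=\lceil\pi/\chi T\rceil$ satisfies $t_q\le T$, and $q^2/m-s(T)\to0$ when $s(T)$ is bounded. If $s(T)\to0$ we use $\Delta\ge\Delta_x\to1$, and if $s(T)\to\infty$ there is nothing to prove.

Repeating the experiment helps little with the waiting time. Over $\nu$ independent runs the distance is at most $\nu D$. Suppose that $n$ is proportional to $N$ and $\nu\ll N^{1/4}$. Equations (2) and (16) then show that a reliable test against coherent states needs a time at least of order $1/(\chi\sqrt{m\ln2\nu})$.

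Nor can a different initial state improve the scaling. Take any state of $N+1$ atoms, with $N\ge2$, and compare it with the state of opposite parity obtained by removing one atom at $t=0$. We claim that

$$
D\le\chi t\,\sqrt{\frac{mN}{2n}} . \tag{17}
$$

By convexity we may take the state to be pure and condition on the label $\sigma$ of the extra atom, which is not detected. Its presence multiplies the evolved symmetric state of the other $N$ atoms by $e^{-i\theta\sigma K}$, up to a phase. As in the purification bounds of quantum metrology [17], we are free to add any rotation of the undetected atoms. We may thus replace $K$ by

$$
B=K_m-\frac mn(K-K_m)=\frac Nn\Big(K_m-\frac mNK\Big).
$$

In a symmetric state, the distribution of $K_m$ at given $K$ is hypergeometric, with mean $mK/N$ and variance at most $mn/[4(N-1)]$. Hence $\langle B^2\rangle\le mN/(2n)$, and $D\le\theta\langle B^2\rangle^{1/2}$ gives Eq. (17). Whenever a fixed fraction of the atoms is undetected, resolving this change of parity takes a time at least of order $1/(\chi\sqrt m)$.

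We next consider the third example of Ref. [3], in which measurement establishes the phase. Detect $m$ atoms, with $2m<N$, and record their Fourier phase $\tilde\alpha_1$. Wait for a time $t_q$, then detect another $m$ atoms and record $\tilde\alpha_2$. Equation (9) applies to the conditional state of the $N-m$ atoms left after the first sequence. The law of $q(\tilde\alpha_2-\tilde\alpha_1)$ is therefore its law for zero waiting time, rotated by $\pi(N-m+q)$.

Suppose first that all atoms share one superposition of $a$ and $b$ with equal weights and an unknown phase. Applying Eq. (10) to each sequence, with $\delta=\pi/4q$, gives

$$
{\rm Prob}\left[{\rm sgn}\cos q(\tilde\alpha_2-\tilde\alpha_1)\ne(-1)^{N-m+q}\right]\le4\exp\left[-\tfrac14m\sin^2\frac\pi{4q}\right]. \tag{18}
$$

For the initial number state $|N/2,N/2\rangle$, the reduced state of $2m$ atoms is diagonal in the number basis, with weights

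$$
\binom{2m}j\binom{N-2m}{N/2-j}\Big/\binom N{N/2}\le\sqrt{\frac{2N}{N-2m}}\;2^{-2m}\binom{2m}j .
$$

The binomial weights on the right describe the previous state averaged over its phase. Equation (18) therefore also holds for number states, with the extra factor $\sqrt{2N/(N-2m)}$.

The procedure is thus to take pairs of images separated by $t_q$, with $q$ a small multiple of $\sqrt m$, and to record the sign in Eq. (18). Up to the stated errors, a fixed total number gives the same sign in every run, while coherent states give a fair coin. Only the ordinary fringe phase of each image is needed. The resonance $r=q$ in Eq. (3) has relative width $N^{-1/2}$ in $\chi t$, the same as that of the ordinary revival.

Finally we restore the loss, in the setting of Eq. (2), with $\epsilon\to0$ and $m\to\infty$. Define $\Lambda=\pi N\Gamma/(\chi\sqrt m)$, so that $\lambda=\Lambda/\sqrt s$. At fixed $\Lambda>0$, the best waiting time among those with $\lambda\ll n$ gives

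$$
D_x=\tfrac12|\Pi-\Pi'|\,\max_{s>0}\,e^{-\Lambda/\sqrt s}F(s)+o(1), \tag{19}
$$

and $D$ obeys the same formula with $Q$ in place of $F$. For large $\Lambda$ the optimum lies near $s=\Lambda^{2/3}$, and both maxima behave as $\exp[-(\frac32+o(1))\Lambda^{2/3}]$. The threshold loss rate is therefore of order $\chi\sqrt m/N$. The signal at the ordinary revival is multiplied by $e^{-\Lambda\sqrt m}$, and has a threshold of order $\chi/N$ [5].

In summary, the revival test can be shortened, and its tolerance to loss increased, by a factor of order $\sqrt m$, and Eqs. (4) and (19) give the exact limits. The optimality statements concern free evolution under Eq. (1), followed by one measurement on $m$ atoms. Driven condensates and unequal collision rates [18] are outside their scope. Equation (2) also shows what the test establishes. It responds to the parity of the total number, so a mixture of fixed-number states with random parity gives the same outcome as Bose-broken symmetry, as superselection arguments require [12,13].

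---

[1] J. Javanainen and S. M. Yoo, Phys. Rev. Lett. **76**, 161 (1996).

[2] Y. Castin and J. Dalibard, Phys. Rev. A **55**, 4330 (1997).

[3] T. Wong, M. J. Collett, S. M. Tan, D. F. Walls, and E. M. Wright, *Tests of Bose-broken Symmetry in Atomic Bose-Einstein Condensates*, arXiv preprint (November 1996).

[4] E. M. Wright, T. Wong, M. J. Collett, S. M. Tan, and D. F. Walls, Phys. Rev. A **56**, 591 (1997).

[5] A. Sinatra and Y. Castin, Eur. Phys. J. D **4**, 247 (1998).

[6] B. Yurke and D. Stoler, Phys. Rev. Lett. **57**, 13 (1986).

[7] G. S. Agarwal, R. R. Puri, and R. P. Singh, Phys. Rev. A **56**, 2249 (1997).

[8] F. Piazza, L. Pezzé, and A. Smerzi, arXiv:0803.2265.

[9] D. Spehner, K. Pawłowski, G. Ferrini, and A. Minguzzi, arXiv:1401.7238.

[10] K. Pawłowski, M. Fadel, P. Treutlein, Y. Castin, and A. Sinatra, arXiv:1703.07291.

[11] J. Li, G. R. M. da Silva, S. Kain, and S. M. Shahriar, arXiv:2210.15115; J. Li and S. M. Shahriar, arXiv:2606.08482.

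[12] K. Mølmer, Phys. Rev. A **55**, 3195 (1997).

[13] S. D. Bartlett, T. Rudolph, and R. W. Spekkens, Rev. Mod. Phys. **79**, 555 (2007).

[14] C. W. Helstrom, *Quantum Detection and Estimation Theory* (Academic Press, New York, 1976).

[15] J. Chwedeńczuk, F. Piazza, and A. Smerzi, arXiv:1007.0703 and arXiv:1012.3593.

[16] Yu. M. Shtarkov, Probl. Inf. Transm. **23**, 175 (1987); J. Rissanen, IEEE Trans. Inf. Theory **42**, 40 (1996).

[17] B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. **7**, 406 (2011).

[18] C. P. Search, *Testing broken U(1) symmetry in a two-component atomic Bose-Einstein condensate*, Phys. Rev. A (2001).
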